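# Approximating Stochastic SMT over the Reals Is Complete for Exponential-Time Arthur–Merlin Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic SMT asks for the probability with which a player can satisfy a formula when her choices alternate with random ones. It arises in the verification of probabilistic hybrid systems and in multistage stochastic optimization. Over finite domains the problem is PSPACE-complete. We determine its complexity for linear real arithmetic with real choices and continuous randomness: approximating the value is complete for prAMEXP, the promise version of exponential-time Arthur–Merlin games. It follows, with no complexity assumption, that approximation needs superpolynomial circuits and randomized time $2^{n^{\Omega(1)}}$.

The upper bound is a hashing reduction to ordinary SMT. It achieves a multiplicative error, and it runs in polynomial time for any fixed number of alternations. As an application, we show that multistage stochastic mixed-integer linear programming with uniform noise is prAMEXP-complete to approximate.

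**Keywords:** stochastic SMT · games against nature · approximate counting · Arthur–Merlin games · stochastic programming

## 1 Introduction

Many questions about decisions under uncertainty have the same form. A controller picks some numbers, nature draws some more at random, the controller responds, and so on. At the end a constraint is checked. The *value* of the game is the best achievable probability that the constraint holds. This is the problem of stochastic satisfiability modulo theories, or stochastic SMT [16, 18].

For Boolean moves the problem is well understood. It is PSPACE-complete [24], even when only a constant-factor approximation is required [19, 28]. In hybrid systems and in stochastic programming, however, decisions and disturbances are real numbers. The game tree is then uncountable and the value functions are discontinuous. To our knowledge, the best lower bound for this case has been the one inherited from the Boolean problem, and no matching upper bound was known.

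We settle the question for linear real arithmetic. Distinguishing value at least $2/3$ from value at most $1/3$ is complete for prAMEXP. This class contains NEXP and is known to require superpolynomial circuits, so the intractability of the problem is unconditional, even for randomized algorithms.

More precisely, a formula of size $n$ with $k$ quantifier blocks can be approximated within a factor $1+\varepsilon$ in randomized time $(n/\varepsilon)^{O(k^2)}$, given an SMT oracle. For fixed $k$ this is polynomial. For unbounded $k$, a linear formula of polynomial size can simulate an Arthur–Merlin game with exponentially long messages.

### Techniques

For the upper bound, we replace the value functions by step functions on hyperplane arrangements, starting from the last move. An integral is first replaced by an average over a fine grid, as in Dyer and Frieze [13]. The average is then estimated by hashing [3, 30].

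The controller may exploit any history at which this estimate is too large, so one hash function must work for all real histories at once. We achieve this by counting cells. The *logarithm* of their number grows by only a polynomial factor per block. The resulting estimate is defined by an existential formula.

For the lower bound, one uniformly random real stands for Arthur's entire message, and one chosen real stands for Merlin's reply. A probabilistically checkable proof needs only a few digits of each. A claim about a distant digit is a claim of the form $v=4^e u$ in the group $\mathbb R/\mathbb Z$, and polynomially many rounds of additions suffice to check it.

### Stochastic SMT and stochastic programming

Stochastic SMT was introduced by Fränzle, Hermanns and Teige [16] and extended to continuous domains by Gao and Fränzle [18]. For recent symbolic methods, see Lin, Su, Jiang and Unno [23].

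In optimization, two-stage problems with continuous noise are #P-hard [14, 20], and Dyer and Stougie [14] prove PSPACE-hardness for a multistage model. Bolusani et al. [9] raise the question of which classes multistage mixed-integer problems are complete for, and record only hardness for continuous outcome spaces. Forcier, Gaubert and Leclère [15] reduce multistage linear programs with continuous random costs to finite scenario trees. They also show that no such exact reduction exists when the noise is in the constraints, as it is here.

### Related work

The closest upper bound is that of Chistikov, Dimitrova and Majumdar [11]. They treat one random block followed by one existential block, with additive error. Their proof combines the Dyer–Frieze grid, a count of the hyperplanes created by projection, and hashing. We use these three ingredients as well. Our contribution is to make them uniform in the history, so that they can be nested, and to obtain a multiplicative error. Uniform sampling bounds for definable sets go back to Koiran [22], and our collapse of many rounds into one is in the spirit of Babai and Moran [2].

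The lower bound combines three known ideas:

- Ivanov and de Rougemont [21] showed that real messages let an additive, coin-tossing verifier use a real constant as an exponentially long table. See also Baartse and Meer [1].
- The halving protocol for exponentiation is due to Pietrzak [25]. The subset-sum variant, which is sound in every abelian group, is due to Block et al. [8].
- Drucker [12] showed that Arthur–Merlin games can be verified by reading a few bits of both messages. Lemma 4 is an exponential-time version of his argument.

### Contributions

1. We reduce multiplicative approximation of stochastic SMT over linear real arithmetic to SMT (Theorem 1).
2. We prove that approximation is prAMEXP-complete, and prAM-complete for a fixed number of blocks (Theorem 2).
3. We derive unconditional lower bounds (Corollary 1).
4. We transfer the classification to multistage stochastic mixed-integer programs (Theorem 3).

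## 2 The Value Problem

We first fix the complexity classes and the problem, and then state the results. Logarithms are binary, and $[L]=\{1,\dots,L\}$.

### Preliminaries: Arthur–Merlin games

A promise problem is in prAM if it has a protocol of the following kind. Arthur sends a random string, Merlin replies, and a deterministic predicate accepts or rejects. The messages have polynomial length and the predicate runs in polynomial time. An accepted reply exists with probability at least $2/3$ on yes-instances and at most $1/3$ on no-instances.

The class prAMEXP is defined in the same way with lengths and time $2^{\mathrm{poly}(|x|)}$. Equivalently, an exponentially padded version of the problem is in prAM. Completeness refers to deterministic polynomial-time many-one reductions.

By *SMT* we mean satisfiability of Boolean combinations of linear inequalities over the reals, with integer coefficients in binary. This problem is in NP. Boolean variables, and hence Boolean circuits, can be encoded using the constraint $b=0\lor b=1$.

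### Stochastic formulas

A *stochastic formula* has the form
$$\Phi=Q_1z_1\dots Q_kz_k.\ \varphi(z_1,\dots,z_k).$$
Each block $z_i$ ranges over $[0,1]^{d_i}$. Each $Q_i$ is $\exists$ (existential) or $\mathsf R$ (random), and the *matrix* $\varphi$ is an SMT formula. The size $n\ge2$ is the length of $\Phi$.

A *history* $h$ assigns values to an initial segment of the blocks. Let $V_k$ be the indicator function of $\varphi$, and put
$$V_{i-1}(h)=\sup_{z}V_i(h,z)\ \text{ if }Q_i=\exists,\qquad V_{i-1}(h)=\int V_i(h,z)\,dz\ \text{ if }Q_i=\mathsf R .$$
The integrals exist because all these functions are upper semianalytic [7, Props. 7.47, 7.48]. The *value* is $\mathrm{val}(\Phi)=V_0$.

**Example 1.** The formula $\exists x\,\mathsf R r.\ |x-r|\le 1/4$ has value $1/2$. Exchanging the quantifiers raises the value to $1$.

**Example 2.** The formula $\mathsf R r\,\exists x.\ x=r$ has value $1$. Restricting $x$ to any fixed finite grid lowers the value to $0$, so the choices cannot simply be rounded.

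### Approximating the value

**Theorem 1.** *There is a randomized algorithm with an SMT oracle that, given a stochastic formula $\Phi$ of size $n$ with $k$ blocks and $\varepsilon\in(0,1]$, runs in time $(n/\varepsilon)^{O(k^2)}$. With probability at least $3/4$ its output lies between $\mathrm{val}(\Phi)/(1+\varepsilon)$ and $(1+\varepsilon)\,\mathrm{val}(\Phi)$.*

Let GapValue be the promise problem of distinguishing $\mathrm{val}(\Phi)\ge2/3$ from $\mathrm{val}(\Phi)\le1/3$. Call a matrix *simple* if it is built by $\land$ and $\lor$ from non-strict inequalities, each with at most three variables and with coefficients bounded by a fixed absolute constant.

**Theorem 2.** GapValue *is* prAMEXP*-complete. Hardness holds for simple matrices, with value $1$ on yes-instances. For every fixed $k\ge2$, the restriction to at most $k$ blocks is* prAM*-complete.*

**Corollary 1.** GapValue *has no polynomial-size circuits. Moreover, there is a $\gamma>0$ such that no bounded-error randomized algorithm solves it in time $2^{n^\gamma}$.*

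## 3 Proof Techniques

This section proves Theorems 1 and 2 from four lemmas. The lemmas and Corollary 1 are proved in the Appendix.

### 3.1 From stochastic SMT to SMT

The first lemma says that a nonzero value cannot be extremely small.

**Lemma 1.** *There is an absolute constant $c$ such that $\mathrm{val}(\Phi)>0$ implies $\mathrm{val}(\Phi)\ge2^{-n^c}$.*

Call a function on a cube *$M$-cellular* if there are at most $M$ affine forms whose signs, in $\{-,0,+\}$, determine its value. The algorithm never computes these forms. It uses only a bound on their number.

**Lemma 2.** *Let $W\colon[0,1]^{D+d}\to[0,1]$ be $M$-cellular, where $d\ge1$ and $D+d\le n$. Write its arguments as $(h,z)$, and let $G=\{0,1/s,\dots,(s-1)/s\}^d$.*

*(a) The function $h\mapsto\max_zW(h,z)$ is $(M+2n)^{n+1}$-cellular.*

*(b) For every $h$, the average of $W(h,\cdot)$ over $G$ is within $2nM/s$ of $\int W(h,z)\,dz$.*

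*(c) The map $h\mapsto(W(h,z))_{z\in G}$ is $Ms^n$-cellular and takes at most $(2Ms^n+1)^n$ values.*

We estimate the density of a set from its elements with small hash values. Let $t,L$ be positive integers, let $U$ have $N\ge tL$ elements, and let $g\colon U\to[N]$. For $S\subseteq U$, define $\mathrm{est}_g(S)$ as the largest $j/L$, with $j\in[L]$, such that
$$\text{at least $t$ elements $u\in S$ satisfy }\ j\cdot g(u)\le tL.\tag{1}$$
If there is no such $j$, the estimate is $0$. Condition (1) becomes weaker as $j$ decreases, so it is equivalent to $j/L\le\mathrm{est}_g(S)$.

**Lemma 3.** *Let $\kappa\ge4$ be even, $0<\delta\le1/2$ and $t\ge48\kappa/\delta^2$. Suppose the values of $g$ are uniform and $\kappa$-wise independent. For every $S\subseteq U$ of density $p=|S|/N$, with probability at least $1-2^{4-\kappa}$,*
$$(1-\delta)p-1/L\le\mathrm{est}_g(S)\le(1+\delta)p .$$

*Proof of Theorem 1.* We may assume that $1/\varepsilon$ is an integer. Put $v=2^{-n^c}$ and $\delta=\varepsilon/(8k)$, and let $L$ be the least power of two with $L\ge16k/(\varepsilon v)$.

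**The step functions.** We define $M_i$-cellular functions $W_i$ with values in $\{0,1/L,\dots,1\}$, for $i=k,\dots,0$. Start with $W_k=V_k$ and $M_k=n$.

If $Q_i=\exists$, put
$$W_{i-1}(h)=\max_zW_i(h,z),\qquad M_{i-1}=(M_i+2n)^{n+1}.$$
By Lemma 2(a), $W_{i-1}$ is $M_{i-1}$-cellular.

If $Q_i=\mathsf R$, choose the following parameters:

- $s_i$ is the least power of two with $s_i\ge2nM_iL$, and $G_i$ is the corresponding grid in $[0,1]^{d_i}$;
- $M_{i-1}=M_is_i^n$;
- $\kappa_i$ is the least even integer with $\kappa_i\ge n\log(2M_{i-1}+1)+\log k+6$;
- $t_i$ is the least power of two with $t_i\ge48\kappa_i/\delta^2$.

Let $U_i=G_i\times[L]\times[t_i]$. The last factor only ensures that $|U_i|\ge t_iL$. Since $|U_i|$ is a power of two, we can identify both $U_i$ and $[|U_i|]$ with a finite field, constructed in time polynomial in $\log|U_i|$ [29]. Let $g_i$ be a fresh, uniformly random polynomial of degree less than $\kappa_i$ over this field. Its values are uniform and $\kappa_i$-wise independent. Put
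$$S_h=\{(z,j,a)\in U_i: j/L\le W_i(h,z)\},\qquad W_{i-1}(h)=\mathrm{est}_{g_i}(S_h),$$
where the estimate uses $t=t_i$. The set $S_h$ depends only on $(W_i(h,z))_{z\in G_i}$. By Lemma 2(c), $W_{i-1}$ is $M_{i-1}$-cellular for every choice of hash functions.

**The error.** Consider a random block $i$ and fix the hash functions of all later blocks. This fixes $W_i$. As $h$ ranges over all real histories, there are at most $(2M_{i-1}+1)^n$ distinct sets $S_h$. By the choice of $\kappa_i$, the conclusion of Lemma 3 holds for all of them except with probability $1/(4k)$. With probability at least $3/4$ it therefore holds for all blocks and all histories. Assume that it does.

The density of $S_h$ is exactly the grid average of $W_i(h,\cdot)$. By Lemma 2(b), it is within $1/L$ of $I(h)=\int W_i(h,z)\,dz$. Hence
$$(1-\delta)I(h)-2/L\le W_{i-1}(h)\le(1+\delta)\bigl(I(h)+1/L\bigr).$$
Existential blocks add no error. Backward induction gives, at every history,
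$$(1-\delta)^{k-i}V_i-\frac{2(k-i)}L\ \le\ W_i\ \le\ (1+\delta)^{k-i}\Bigl(V_i+\frac{k-i}L\Bigr).$$
For $i=0$ this yields
$$\Bigl(1-\frac\varepsilon8\Bigr)V_0-\frac{\varepsilon v}8\ \le\ W_0\ \le\ e^{\varepsilon/8}\Bigl(V_0+\frac{\varepsilon v}{16}\Bigr).\tag{2}$$
If $V_0>0$, then $V_0\ge v$ by Lemma 1, and so $(1-\varepsilon/4)V_0\le W_0\le(1+\varepsilon)V_0$. In this case $W_0\ge V_0/(1+\varepsilon)$ and $W_0\ge3v/4$. If $V_0=0$, then $W_0<v/2$. The algorithm outputs $0$ if $W_0<v/2$, and $W_0$ otherwise.

**The queries.** It remains to compute $W_0$. We build existential formulas $\psi_i(h,j)$ expressing $j/L\le W_i(h)$, where $j\in[L]$ is encoded by Boolean variables. Take $\psi_k=\varphi$. For an existential block, take
$$\psi_{i-1}(h,j)=\exists z\in[0,1]^{d_i}.\ \psi_i(h,z,j).$$
For a random block, following (1), let $\psi_{i-1}(h,j)$ assert that there are distinct $u_1,\dots,u_{t_i}\in U_i$, with $u_b=(z_b,j_b,a_b)$, such that
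$$\bigwedge_{b=1}^{t_i}\Bigl(\psi_i(h,z_b,j_b)\ \land\ j\cdot g_i(u_b)\le t_iL\Bigr).$$
Each $u_b$ is encoded by Boolean variables, and the coordinates of $z_b$ are linear in them. Distinctness and the hash tests are expressed by Boolean circuits. All occurrences of $\psi_i$ are positive, so $\psi_0(j)$ is an SMT query. Binary search over $j$ finds $W_0$.

To bound the size, put $B=n/\varepsilon$. For both kinds of block,
$$\log M_{i-1}\le(n+1)\log M_i+B^{O(1)}.$$
Thus $\log M_i$, $\kappa_i$, $t_i$ and $\log|U_i|$ are all at most $B^{O(k)}$. The formula $\psi_{i-1}$ consists of at most $B^{O(k)}$ copies of $\psi_i$ and $B^{O(k)}$ further symbols. So $\psi_0$ has size $B^{O(k^2)}$ and can be written down in that time. ∎

*Proof of Theorem 2, upper bounds.* Inequality (2) implies $|W_0-V_0|\le\varepsilon$. Take $\varepsilon=1/8$. Arthur sends the hash functions, and Merlin sends a certificate that $\psi_0(L/2)$ is satisfiable. The protocol errs with probability at most $1/4$ and takes time $n^{O(k^2)}$. This is polynomial for fixed $k$, and exponential in general because $k\le n$. ∎

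### 3.2 From Arthur–Merlin games to stochastic SMT

We first make the Arthur–Merlin game locally checkable.

**Lemma 4.** *For every problem in* prAMEXP *there are a polynomial $m=m(|x|)\ge2$ and a probabilistic polynomial-time verifier, with input $x$ and oracle access to $\rho,\pi\in\{0,1\}^{2^m}$, with the following properties.*

*(i) If $x$ is a yes-instance, then for every $\rho$ some $\pi$ makes the verifier accept with probability $1$.*

*(ii) If $x$ is a no-instance, then for all but a $1/16$ fraction of the strings $\rho$, every $\pi$ makes it accept with probability at most $1/16$.*

Write $\equiv$ for congruence modulo $1$ and $\{u\}$ for the fractional part of $u$. For $e\ge0$, define $\mathrm{bit}_e(y)=\lfloor2\{4^ey\}\rfloor$. If $y$ is uniform in $[0,1]$, these bits are independent and unbiased, since they are distinct binary digits of $y$.

For $\ell\ge0$, consider the subgroup
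$$H_\ell=\{(u,u'):u'\equiv4^{2^\ell}u\}\subseteq(\mathbb R/\mathbb Z)^2 .$$
If $(u,w)$ and $(w,u')$ both lie in $H_{\ell-1}$, then $(u,u')\in H_\ell$. Conversely, every pair in $H_\ell$ has such a *midpoint* $w$.

A *coin* is a random variable $r$ that the matrix uses only through a Boolean variable $b$, constrained by
$$(b=0\land2r\le1)\lor(b=1\land2r\ge1).$$
The tie $r=1/2$ has measure zero and does not affect the value.

*Proof of Theorem 2, lower bounds.* For fixed $k\ge2$, let the first block consist of Arthur's coins. Let the second contain Merlin's reply and the gate values of the accepting predicate. This proves prAM-hardness.

For the general case, fix $x$ and the verifier from Lemma 4. We may assume that it makes exactly $q$ queries. The oracle addressed by query $j$, and its position $e_j\in\{0,\dots,2^m-1\}$, are computed from the verifier's coins and the earlier answers. Put $\lambda=\lceil\log m\rceil+4$.

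**The prefix.** We call the existential player Merlin. The moves are as follows.

1. Nature draws $y\in[0,1]$, which defines $\rho_e=\mathrm{bit}_e(y)$.
2. Merlin chooses $y'\in[0,1]$, which defines $\pi_e=\mathrm{bit}_e(y')$.
3. Nature tosses the verifier's coins.
4. For each $j\in[q]$, Merlin chooses an answer $b_j$ and numbers $a_{j,0},\dots,a_{j,m}$ and $a'_{j,0},\dots,a'_{j,m-1}$.
5. For $\ell=m-1,\dots,1$, the players perform the halving round described below.
6. Merlin chooses auxiliary variables.

The halving rounds act on lists $\mathcal L_{m-1},\dots,\mathcal L_0$ of pairs in $(\mathbb R/\mathbb Z)^2$. The list $\mathcal L_\ell$ contains the $q$ pairs $(a_{j,\ell},a'_{j,\ell})$. For $\ell<m-1$, it also contains $\lambda$ pairs produced by round $\ell+1$.

In round $\ell$, Merlin chooses a number $w$ for each $(u,u')\in\mathcal L_\ell$, which gives two pairs $(u,w)$ and $(w,u')$. Nature then tosses coins to select $\lambda$ independent uniform subsets of these $2|\mathcal L_\ell|$ pairs. The $\lambda$ subset sums are placed in $\mathcal L_{\ell-1}$. Every list thus has at most $q+\lambda$ entries.

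**The matrix.** It requires the following.

- **(A)** The $b_j$ are Boolean, and the verifier accepts with its coins and the answers $b_1,\dots,b_q$.
- **(B)** We have $a_{j,0}\equiv y$ if query $j$ addresses $\rho$, and $a_{j,0}\equiv y'$ otherwise. For $0\le\ell<m$, we have $a_{j,\ell+1}\equiv a'_{j,\ell}$ if the binary digit of weight $2^\ell$ in $e_j$ is $1$, and $a_{j,\ell+1}\equiv a_{j,\ell}$ otherwise.
- **(C)** We have $a_{j,m}-b_j/2\in[0,1/2]$ if query $j$ addresses $\rho$, and $a_{j,m}-b_j/2\in[0,1/4]$ otherwise.
- **(D)** Every $(u,u')\in\mathcal L_0$ satisfies $u'\equiv4u$.

The auxiliary variables hold the coin values, the gate values of the verifier, and all partial subset sums. The matrix forces them to be correct, modulo $1$ in the case of sums.

For variables in $[0,1]$, a congruence $u\equiv u'+u''$ or $u'\equiv4u$ is a disjunction of at most six linear equations. A case distinction on a Boolean variable $b$ is written $(b=0\land\cdots)\lor(b=1\land\cdots)$. So the matrix is simple, and the whole formula $\Phi_x$ can be built in polynomial time.

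**Yes-instances.** Given $y$, Merlin takes the string $\pi$ from Lemma 4(i) and plays
$$y'=\tfrac12\sum_{e<2^m}\pi_e4^{-e}.$$
Then $\{4^ey'\}-\pi_e/2\in[0,1/6]$ for all $e<2^m$. He gives the true answers and chooses the $a_{j,\ell},a'_{j,\ell}\in[0,1)$ so that (B) holds and $(a_{j,\ell},a'_{j,\ell})\in H_\ell$. This gives $a_{j,m}=\{4^{e_j}a_{j,0}\}$, so (A) and (C) hold.

In each round he plays true midpoints. Since the $H_\ell$ are groups, $\mathcal L_\ell\subseteq H_\ell$ for all $\ell$, and (D) holds. Thus $\mathrm{val}(\Phi_x)=1$.

**No-instances.** We first claim that once $\mathcal L_\ell$ is determined and contains a pair outside $H_\ell$, the value of the remaining game is at most $\ell2^{-\lambda}$. For $\ell=0$, condition (D) fails.

For $\ell>0$, whatever Merlin plays, one of the $2|\mathcal L_\ell|$ new pairs lies outside $H_{\ell-1}$. Two subsets that differ only in this pair cannot both have their sum in $H_{\ell-1}$. So each random subset sum lies outside $H_{\ell-1}$ with probability at least $1/2$. All $\lambda$ sums lie inside with probability at most $2^{-\lambda}$, and the claim follows by induction.

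Now assume that $y$ is irrational, which holds almost surely, and consider the position after move 4. There are two cases.

- Some $(a_{j,\ell},a'_{j,\ell})$ lies outside $H_\ell$. This pair will belong to $\mathcal L_\ell$, so the value of the position is at most $m2^{-\lambda}\le1/16$.
- All these pairs lie in their groups. Then (B) forces $a_{j,m}\equiv4^{e_j}a_{j,0}$, and (C) forces $b_j$ to be the true bit of $\rho$ or $\pi$ at position $e_j$. For $\rho$ this uses $\{4^ey\}\notin\{0,1/2\}$. The matrix can therefore hold only if the verifier really accepts $(\rho,\pi)$ with the coins of move 3.

The string $\rho$ is uniform, and $\pi$ is fixed before move 3. By Lemma 4(ii),
$$\mathrm{val}(\Phi_x)\le\frac1{16}+\frac1{16}+\frac1{16}<\frac13 .\qquad∎$$

## 4 A Worked Example

We follow one false answer through the halving rounds. For easy arithmetic, take $y=1/7$ and a query at position $e=4=2^2$. Since $4^4y\equiv4/7$, the true bit is $1$.

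### The false claim

Merlin wants to answer $0$, so he shifts $4/7$ by $1/2$ and claims that $(1/7,\,1/14)\in H_2$. In round 2 he plays the correct first half, $w=2/7\equiv16\cdot(1/7)$. The table shows the four subset sums of the resulting pairs.

| Subset | Sum $(u,u')$ | $16u \bmod 1$ | In $H_1$? |
|---|---|---|---|
| empty | $(0,\,0)$ | $0$ | yes |
| first pair | $(1/7,\,2/7)$ | $2/7$ | yes |
| second pair | $(2/7,\,1/14)$ | $4/7$ | no |
| both | $(3/7,\,5/14)$ | $6/7$ | no |

Half of the subsets preserve the error.

### Catching the error

Suppose the last row is drawn. In round 1 Merlin must split $(3/7,\,5/14)$. If he plays $w=5/7$, the pair $(3/7,\,5/7)$ lies in $H_0$ but $(5/7,\,5/14)$ does not. Any other midpoint makes the first pair false. Again at least half of the subset sums are false, and condition (D) detects them.

The error here has order two, so any even multiplier would erase it. This is why the protocol keeps $\lambda$ subset sums and not one combination with large random coefficients.

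## 5 Value Estimation for Multistage Stochastic Programs

A *multistage stochastic mixed-integer program* has stages $i=1,\dots,T$. At stage $i$, an independent uniform vector $r_i\in[0,1]^{d_i}$ is observed. A decision $x_i$ is then chosen, each coordinate in $[0,1]$ or in $\{0,1\}$, subject to rational linear constraints
$$A_i(x_1,\dots,x_i)\le b_i+C_i(r_1,\dots,r_i).$$
The goal is to maximize the expectation of a rational linear function $f(x_1,\dots,x_T)$. The optimum is defined by the usual backward recursion.

We make the standard assumption of *relatively complete recourse*: after every feasible history and every new observation, some decision is feasible. The approximation problem is to distinguish optimum at least $\beta$ from optimum at most $\alpha$, for given rationals $\alpha<\beta$.

**Theorem 3.** *This problem is* prAMEXP*-complete. It is hard already for $\alpha=1/3$, $\beta=2/3$, integer data bounded by an absolute constant, and an objective consisting of a single binary variable. The lower bounds of Corollary 1 apply to it.*

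*Proof.* For membership, rescale $f$ affinely so that it takes values in $[0,1]$ on the whole cube. Rescale $\alpha$ and $\beta$ accordingly. We may assume $0\le\alpha<\beta\le1$, since otherwise one answer is impossible. Consider the formula with prefix
$$\mathsf Rr_1\,\exists x_1\dots\mathsf Rr_T\,\exists x_T\,\mathsf Ru,$$
whose matrix consists of all constraints, the integrality conditions, and $u\le f(x_1,\dots,x_T)$.

An infeasible decision has value $0$. A feasible decision always exists and has nonnegative value. By backward induction, the value of the formula equals the optimum. Use the construction of Section 3.1 with $\varepsilon\le(\beta-\alpha)/4$, and let Merlin certify $W_0\ge(\alpha+\beta)/2$. Since $1/\varepsilon$ need only be exponential in the input size, the protocol takes exponential time.

For hardness, take the formula $\Phi_x$ of Section 3.2 and group its moves into stages. Add to the last stage a binary variable $z_\chi$ for each subformula $\chi$ of the matrix $\varphi$, with these constraints:

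- for an atom $\chi=(g\le0)$, require $g\le K(1-z_\chi)$, where the constant $K$ bounds all such $g$ on the cube;
- for $\chi=\chi_1\land\chi_2$, require $z_\chi\le z_{\chi_1}$ and $z_\chi\le z_{\chi_2}$;
- for $\chi=\chi_1\lor\chi_2$, require $z_\chi\le z_{\chi_1}+z_{\chi_2}$.

Maximize the expectation of $z_\varphi$. Setting all new variables to $0$ is always feasible, so the recourse assumption holds. The choice $z_\varphi=1$ is feasible exactly when $\varphi$ is true. Hence the optimum equals $\mathrm{val}(\Phi_x)$. The proof of Corollary 1 uses only prAMEXP-hardness. ∎

## 6 Concluding Remarks

With real moves, linear games against nature are as hard to approximate as Arthur–Merlin games with exponentially long messages. The number of rounds is decisive: with a fixed number, multiplicative approximation reduces to SMT in randomized polynomial time. Our hardness proof relies on exact real decisions and equality constraints. It makes no claim about models in which every decision is rounded or perturbed.

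### Further directions

*The exponent.* We do not know whether the exponent $O(k^2)$ in Theorem 1 can be lowered to $O(k)$.

*Theories.* Cell counting has analogues for polynomial constraints, but our proof of Lemma 1 uses linearity. The exact complexity of the nonlinear problem remains to be determined.

*Solvers.* The hash functions of Section 3.1 have very high independence. A practical implementation would need much smaller queries on typical inputs.

## A Appendix: Technical Proofs

### A.1 Small values (Lemma 1)

Partition the cube into cells according to the signs of the forms in $\varphi$ and of $\xi$ and $1-\xi$ for every variable $\xi$. Suprema and integrals are subadditive. Hence there is a cell $C$, on which $\varphi$ holds, such that the formula with the same prefix and matrix "$z\in C$" has positive value. It suffices to bound this value from below.

The cell $C$ is given by at most $3n$ equations and strict inequalities. Let $A$ be the affine space defined by the equations, and let $A_i$ be its projection onto the first $i$ blocks. The $i$-th value function vanishes outside $A_i$, and none of the value functions vanishes identically. If block $i$ is random, some fibre of $A_i\to A_{i-1}$ therefore has positive measure. All fibres are translates of one affine space, so
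$$A_i=A_{i-1}\times\mathbb R^{d_i}\quad\text{for every random block }i.\tag{3}$$

We use the maximum norm. Standard size bounds for linear systems [27, Chs. 3, 10] give a rational point $w\in C$ of polynomial bit size. Every strict inequality has slack at least $2^{-\mathrm{poly}(n)}$ at $w$. So there is $\zeta=2^{-\mathrm{poly}(n)}\le1/2$ such that $C$ contains every point of $A$ within distance $\zeta$ of $w$.

Let $w_i$ be the projection of $w$ to $A_i$. The direction spaces of the $A_i$ have rational bases of polynomial size. By Cramer's rule, each surjection $A_i\to A_{i-1}$ has an affine right inverse that sends $w_{i-1}$ to $w_i$. Its Lipschitz constant is at most a common bound $\Lambda$, with $1\le\Lambda\le2^{\mathrm{poly}(n)}$.

Put $\eta=\zeta\Lambda^{-k}$. Let the existential player follow these right inverses, and suppose each random block falls within $\eta$ of the corresponding block of $w$. By (3) and induction, the history after $i$ blocks lies in $A_i$, within $\Lambda^i\eta$ of $w_i$. Every such play thus ends in $C$. In particular, all of its moves lie in the unit cube. The value is therefore at least $\eta^n=2^{-\mathrm{poly}(n)}$. ∎

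### A.2 Counting cells (Lemma 2)

**(a)** Add the $2d$ forms $z_l$ and $1-z_l$ to the given ones, and write all forms as $a_j\cdot z+b_j(h)$. The maximum of $W(h,\cdot)$ is determined by the set of sign vectors $\sigma$ attained by some $z\in\mathbb R^d$.

By Motzkin's transposition theorem [27, §7.8], $\sigma$ is not attained exactly when there is a *certificate*. This is a vector $y$ with $\sum_jy_ja_j=0$ and $\sigma_jy_j\ge0$ for all $j$, such that either

- $y\cdot b(h)<0$, or
- $y\cdot b(h)=0$ and $\sigma_jy_j>0$ for some $j$.

Every linear dependency $y$ of the $a_j$ is a sum of dependencies of minimal support whose nonzero entries have the same signs as in $y$ [26]. If $y$ is a certificate, so is one of these summands. Indeed, either some summand has negative product with $b(h)$, or all products vanish and some summand is nonzero at the required index $j$.

A dependency of minimal support has at most $d+1$ nonzero entries and is determined by its support up to a scalar. Taking one form $y\cdot b(h)$ per support gives at most $(M+2d)^{d+1}$ affine forms in $h$. Their signs determine which $\sigma$ are attained.

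**(b)** Fix $h$ and divide $[0,1]^d$ into $s^d$ closed cubes. Consider a form that is not constant in $z$, and choose a coordinate whose coefficient has the largest absolute value. Within a column of cubes along this coordinate, the zero set of the form is confined to an interval of length at most $(d-1)/s$. It therefore meets at most $d+1\le2n$ cubes of the column.

Altogether at most a $2nM/s$ fraction of the cubes meet the zero set of such a form. On every other cube $W(h,\cdot)$ is constant, so its average equals its value at the corner belonging to $G$.

**(c)** Substituting the points of $G$ for $z$ gives at most $M'=Ms^n$ forms in $h$, whose signs determine the map. Let $F(M',D)$ be the largest number of sign vectors of $M'$ forms on $\mathbb R^D$. A new hyperplane splits only cells that it meets, each into at most three parts. Hence
$$F(M',D)\le F(M'-1,D)+2F(M'-1,D-1).$$
With $F(0,D)=F(M',0)=1$, induction gives $F(M',D)\le(2M'+1)^D$. ∎

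### A.3 The hash estimate (Lemma 3)

We use the following bound [5, Lemma 2.3]. Let $X$ be a sum of $\kappa$-wise independent variables in $[0,1]$, with $\kappa\ge4$ even and mean $\mu$. Then
$$\Pr[|X-\mu|\ge A]\le8\left(\frac{\kappa\mu+\kappa^2}{A^2}\right)^{\kappa/2}.$$
If $\mu\le2t$ and $A=\delta t/2$, the fraction is at most $12\kappa/(\delta^2t)\le1/4$. The probability is then at most $2^{3-\kappa}$.

The case $p=0$ is trivial. For an integer $0\le b\le N$, let $X(b)$ be the number of $u\in S$ with $g(u)\le b$. Its mean is $pb$. For $\theta=j/L$, condition (1) says that $X(\lfloor t/\theta\rfloor)\ge t$, and $t/\theta\le tL\le N$.

For the upper bound, put $b_1=\min\{N,\lfloor t/((1+\delta)p)\rfloor\}$. If $\mathrm{est}_g(S)>(1+\delta)p$, then $X(b_1)\ge t$. The mean of $X(b_1)$ is at most $t/(1+\delta)\le t-\delta t/2$. So this event has probability at most $2^{3-\kappa}$.

For the lower bound, let $\theta$ be the largest multiple of $1/L$ not exceeding $(1-\delta)p$. It suffices to show $\mathrm{est}_g(S)\ge\theta$, and we may assume $\theta>0$. Put $b_2=\lfloor t/((1-\delta)p)\rfloor\le\lfloor t/\theta\rfloor$. If $\mathrm{est}_g(S)<\theta$, then $X(b_2)<t$. The mean of $X(b_2)$ is at most $2t$ and at least $t/(1-\delta)-1\ge t+\delta t/2$. This event also has probability at most $2^{3-\kappa}$. ∎

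### A.4 Local verification (Lemma 4)

We use three published results. The first two hold for promise problems with the same proofs.

- *Perfect completeness* [17]. Every prAM problem has a protocol in which, on yes-instances, every random string has an accepted reply.
- *Randomness-efficient amplification* [4]. If such a protocol uses $R$ random bits, there is one with perfect completeness, $O(R)$ random bits and soundness error $2^{-R}$.
- *Efficient proofs of proximity* [6]. Let $K$ be a language of pairs $(x,\rho)$ in NP, and let $\alpha>0$ be constant. There is a probabilistic verifier that reads $x$ and the length $|\rho|$, has oracle access to $\rho$ and a proof $\pi$, and runs in time $\mathrm{poly}(|x|,\log|\rho|)$. If $(x,\rho)\in K$, it accepts some $\pi$ with probability $1$. If $\rho$ has relative Hamming distance more than $\alpha$ from every $\rho'$ of the same length with $(x,\rho')\in K$, it accepts every $\pi$ with probability at most $1/2$.

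Apply the first two results to the padded problem. By adding unused random bits, we may assume that $R=2^{\mathrm{poly}(|x|)}$ is at least $8$ and at least the padded input length. We obtain a protocol with $R'$ random bits, where $R\le R'\le c'R$ for a constant $c'$. It has perfect completeness, soundness error $2^{-R}$, and running time polynomial in $R$.

Let $K$ consist of the pairs $(x,\rho)$ such that $|\rho|=R'$ and $\rho$ has an accepted reply. Since $|\rho|\ge R$, we have $K\in\mathrm{NP}$. Choose $\alpha\in(0,1/2)$ with binary entropy at most $1/(2c')$. A Hamming ball of relative radius $\alpha$ then has at most $2^{R/2}$ points.

For a no-instance, the fraction of strings within relative distance $\alpha$ of a string with an accepted reply is at most $2^{-R}\cdot2^{R/2}\le1/16$. Running the proximity verifier four times gives (i) and (ii). Its running time is polynomial in $|x|$, so both oracles can be padded with unused bits to a common length $2^m$, with $m$ polynomial. ∎

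### A.5 Unconditional lower bounds (Corollary 1)

Some language in exponential-time Merlin–Arthur has no polynomial-size circuits [10]. This language lies in prAMEXP, so it reduces to GapValue. This proves the first claim.

For the second, we use delayed diagonalization [31]. List all probabilistic machines $P_1,P_2,\dots$, each infinitely often, and stop them after $2^n$ steps on input $1^n$. Put $a_1=1$, $b_i=2^{a_i}$ and $a_{i+1}=b_i+1$. Define a promise problem $\Pi$ as follows.

- For $a_i\le n<b_i$, the string $1^n$ is a yes-instance if $P_i$ accepts $1^{n+1}$ with probability at least $2/3$. It is a no-instance if this probability is at most $1/3$.
- The string $1^{b_i}$ is a yes-instance if $P_i$ accepts $1^{a_i}$ with probability less than $1/2$. Otherwise it is a no-instance.

The problem $\Pi$ can be solved in randomized time $2^{O(n)}$, by simulation in the first case and by enumerating all coin sequences in the second. So $\Pi\in\mathrm{prAMEXP}$.

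Suppose $P_i$ has error at most $1/3$ on all promised instances with lengths in $[a_i,b_i]$. Descending from $b_i$, every $1^n$ in this range is a promised instance with the same answer as $1^{b_i}$. At $n=a_i$ this contradicts the definition of the answer on $1^{b_i}$. Hence no bounded-error algorithm that runs within $2^n$ steps for all large $n$ solves $\Pi$.

By Theorem 2, $\Pi$ reduces to GapValue, with instances of size at most $n^d$ for some constant $d$ and all large $n$. An algorithm for GapValue with exponent $\gamma=1/(2d)$ would solve $\Pi$ in time $2^{\sqrt n}+\mathrm{poly}(n)$, a contradiction. ∎
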